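\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{remark}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{corollary}[assumption]{Corollary}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Rs}{\mathfrak{R}^{\mathrm{sales}}_T}
\newcommand{\Rd}{\mathfrak{R}^{\mathrm{demand}}_T}

\title{Online Inventory Problems:\\ When Sales Data Are as Good as Demand Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
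We study what a manager loses by observing sales instead of demand, when demand is arbitrary and the benchmark is a class of policies that carry their own stock. Our model has several divisible products, durable or perishable, a shared capacity, and purchase, holding, outdating and lost sales costs. We prove that the minimax regret with sales data is \emph{exactly equal} to the minimax regret with demand data, for every class of policies whose profit cannot fall when demand rises. This covers feature-based order-up-to policies for durable goods, and for perishable goods without holding cost. Against $K$ such policies, our algorithm OptiMix has the optimal regret $O(\sqrt{mT\log K})$, where $m$ bounds the time a unit stays in stock. For one product and constant levels, we reach the same rate up to logarithms with indivisible goods, last-in-first-out customers and non-convex losses. The condition on the policies cannot be dropped: with a reorder-point policy in the benchmark, sales data can force linear regret where demand data allow $O(\sqrt T)$.
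\end{abstract}

\section{Introduction}

A store that runs out of a product learns how much it sold, but not how much it could have sold. This \emph{censoring} of the demand is a central difficulty of online inventory control. It becomes more serious when stock is carried over. After a stockout, the manager no longer knows how much stock a more generous policy would be holding, nor what that policy would order next.

Most regret bounds for such problems assume i.i.d.\ demand \cite{HR,BM,ZCS,DHR}. Hihat, Ga\"iffas, Garrigos and Bussy \cite{HGGB} removed this assumption, with the aim of obtaining guarantees for realistic demands, losses and dynamics. Their bounds have since been sharpened \cite{ITM,PX}.

Three restrictions remain in that line of work. The benchmark is a constant or slowly moving level, whereas stores follow forecasts that change daily. The loss cannot depend on the state, which excludes the cost of expired goods. Finally, convexity is required, which excludes integer quantities. The last two are listed as open in \cite{HGGB}, and the first motivates the empirical study \cite{HF}.

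We address these restrictions by comparing the censored problem directly with the uncensored one. Call a policy \emph{monotone} if more demand never lowers its profit.

\begin{theorem}[Informal version of Theorems \ref{thm:equal} and \ref{thm:rate}]
Consider an inventory problem with divisible goods, linear costs and arbitrary demand. Against any class of monotone policies, the minimax regret is the same whether the manager observes sales or demand. Against $K$ such policies, OptiMix (Algorithm \ref{alg}) has regret $O(\sqrt{mT\log K})$ from sales alone, and this rate is optimal.
\end{theorem}

Section \ref{sec:model} presents the model and shows that a broad family of standard policies is monotone. Section \ref{sec:known} reviews earlier results, and Section \ref{sec:main} states the main theorems. Section \ref{sec:nonconvex} treats non-convex problems by a different method. Section \ref{sec:needed} shows that censoring can prevent learning when monotonicity fails. All proofs are in the appendices.

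\section{A model for online inventory problems with policies}\label{sec:model}

\subsection{Protocol and main assumptions}

There are $n$ products and $T$ periods. Product $i$ is either \emph{durable}, or \emph{perishable} with a lifetime of $m_i$ periods. Inequalities and minima of vectors are taken coordinatewise. Stock levels must lie in a set $\Y\subset\R^n_+$, and we write $D_i=\max_{y\in\Y}y_i$.

The environment fixes a \emph{scenario} $\omega=(v_t,d_t)_{t\le T}$ in a known set $\Omega$. Here $v_t$ is an arbitrary feature and $d_t$ is the demand. Nobody can serve more than $D_i$ units, so we cap demands and take $d_{t,i}\in[0,D_i]$. Starting from $x_1=0$, period $t$ has three steps.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item The manager sees $v_t$ and orders $q_t\succeq0$ such that $y_t=x_t+q_t\in\Y$.
\item The quantity $s_t=\min\{y_t,d_t\}$ is sold, oldest units first.
\item The manager throws away $o_t\succeq0$, oldest units first, and keeps $x_{t+1}=y_t-s_t-o_t\succeq0$. With $q_u=0$ for $u\le0$, we require
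\begin{equation}\label{eq:life}
o_{t,i}=0\ \text{ if $i$ is durable},\qquad x_{t+1,i}\le\sum_{u=t-m_i+2}^{t}q_{u,i}\ \text{ if $i$ is perishable}.
\end{equation}
\end{enumerate}
Thus expired units must be thrown away, and other perishable units may be, as in \cite{CPP}. Let $c,h,\theta,p\in\R_+^n$ be the unit purchase, holding, outdating and lost sales costs. The lost sales cost is $\ip{p,d_t-s_t}$. Its part $\ip{p,d_t}$ cancels in any regret, so we work with the \emph{net cost}
\[
C=\sum_{t=1}^TC_t,\qquad C_t=\ip{c,q_t}+\ip{h,y_t-s_t}+\ip{\theta,o_t}-\ip{p,s_t}.
\]
When $p$ is the selling price, $-C$ is the profit.

An algorithm has \emph{demand data} if it sees $d_t$ in step ii), and \emph{sales data} if it only sees $s_t$. Algorithms may be randomized, and must respect the constraints on every scenario of $\Omega$.

\begin{assumption}[Convex problem]\label{ass:convex}
The set $\Y$ is compact, convex and downward closed in $\R^n_+$. The costs satisfy $p\succeq c$. Raising some demands of a scenario of $\Omega$ gives a scenario of $\Omega$.
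\end{assumption}

\begin{definition}[Policies and regret]
A \emph{policy} $\pi$ is a deterministic algorithm. Its net cost $C^\pi(\omega)$ is computed along its own trajectory. It is \emph{monotone} if $C^\pi$ is nonincreasing in the demands on $\Omega$, the features being fixed. The regret against a class $\Pi$ is
\[
R_T=C(\omega)-\inf_{\pi\in\Pi}C^\pi(\omega).
\]
We write $\Rs(\Pi)$ and $\Rd(\Pi)$ for the infimum of $\sup_{\omega\in\Omega}\E[R_T]$ over algorithms with sales data and with demand data, respectively.
\end{definition}

\subsection{Standard policies and limits of the model}

Describe the stock of one product before ordering by $(e_1,\dots,e_l)$, with $\sum_ke_k\le D_i$. For a perishable product, $l=m_i-1$ and $e_k$ counts the units with $k$ selling periods left. For a durable product, $l=1$ and $e_1$ is the whole stock.

\begin{definition}[Regular policy]
An ordering rule $q=\phi(e_1,\dots,e_l)$ is \emph{regular} if
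\[
F(z_0,\dots,z_l)=z_l+\phi(z_1-z_0,\dots,z_l-z_{l-1})
\]
is nondecreasing for the coordinatewise order. A policy is regular if it throws away only expired units and orders each product by a regular rule. The rules may depend arbitrarily on $t$ and $v_1,\dots,v_t$.
\end{definition}

For smooth rules this means $-1\le\partial_l\phi\le\dots\le\partial_1\phi\le0$, the classical structure of optimal policies under i.i.d.\ demand \cite{Fries,Nahmias}. The order-up-to rule $\phi=[S_t-\sum_ke_k]^+$ is regular for any feature-based target $S_t$, since $F=\max\{z_l,z_0+S_t\}$. It stays regular if orders are capped, or if older units are counted with smaller weights in $[0,1]$.

\begin{proposition}\label{prop:monotone}
Let Assumption \ref{ass:convex} hold. A regular policy is monotone, provided that each perishable product either has $h_i=0$ or is ordered up to a constant level.
\end{proposition}

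\begin{remark}[On the capacity]
Benchmark policies must respect $\Y$ too. Suppose that no unit stays in stock for more than $m$ periods. Then an order-up-to policy respects $\Y$ if the coordinatewise maximum of any $m$ consecutive targets lies in $\Y$.
\end{remark}

\begin{remark}[On the scope]
There is no lead time. Compared with \cite{HGGB}, we add state-dependent costs and general benchmarks. In exchange, we restrict to linear unit costs and downward closed sets, and allow early disposal of perishable goods. Section \ref{sec:nonconvex} uses neither linear losses nor early disposal.
\end{remark}

\section{Known results for simpler inventory problems}\label{sec:known}

\subsection{Stateless or stochastic problems}

Without carryover, sales reveal a subgradient of the newsvendor loss \cite{HR}. For integer levels and arbitrary demand, Lugosi, Markakis and Neu \cite{LMN} show that censoring costs at most logarithmic factors in the stateless problem. Besbes and Muharremoglu \cite{BM} measure its effect under i.i.d.\ demand.

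With carryover, Zhang, Chao and Shi \cite{ZCS} obtain $O(\sqrt T)$ regret with outdating costs. They consider one product, constant levels, first-in-first-out issuing and i.i.d.\ demand that regularly empties the shelf. Features are treated in \cite{DHR} under a linear stochastic demand model. Han, Fan, Zhang and Zhou \cite{HFZZ} handle censoring in stochastic models through biased sample averages.

\subsection{Stateful problems with arbitrary demand}

MaxCOSD \cite{HGGB} has $O(\sqrt T)$ regret against constant levels. Ichikawa, Takemura and Matsuoka \cite{ITM} and Pineci and Xu \cite{PX} improve its dependence on the demand parameters. They also obtain $\tilde O(\sqrt{(1+P_T)T})$ regret against levels of path length $P_T$. This bound is already linear for a weekly pattern, and the losses exclude outdating. Hihat and Fermanian \cite{HF} tune feature-based policies for perishable goods by a gradient method, which they evaluate empirically. We know of no earlier $\sqrt T$ bound under arbitrary censored demand with outdating costs, or against feature-based policies that carry their own stock.

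\section{OptiMix: learning policies from sales data}\label{sec:main}

Whenever a product sells out, we record the largest possible demand:
\begin{equation}\label{eq:complete}
\bar d_{t,i}=\begin{cases}s_{t,i}&\text{if }s_{t,i}<y_{t,i},\\ D_i&\text{if }s_{t,i}=y_{t,i}.\end{cases}
\end{equation}
This \emph{completed demand} is known to the manager. It leaves the manager's own net cost unchanged, and it can only help a monotone policy. Without carryover, this is the subgradient argument of \cite{HR}. The completed demand depends on the manager's decisions, so a guarantee that relies on randomization would not survive it. Convexity lets us remove the randomization first.

\begin{theorem}\label{thm:equal}
Let Assumption \ref{ass:convex} hold, and let $V:\Omega\to\R$ be nonincreasing in the demands. If an algorithm with demand data satisfies $\E[C]\le V$ on $\Omega$, then a deterministic algorithm with sales data satisfies $C\le V$ on $\Omega$. In particular, for every horizon and every class $\Pi$ of monotone policies,
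\[
\Rs(\Pi)=\Rd(\Pi).
\]
\end{theorem}

Taking $V=\inf_\pi\{C^\pi+r(\pi)\}$ shows that bounds $r(\pi)$ which depend on the comparator also transfer without loss. To get a rate, we need stock to leave the shelf in bounded time.

\begin{assumption}[Bounded stay]\label{ass:stay}
Every perishable product has $m_i\le m$. In every scenario, the demand for each durable product $i$ over any $m$ consecutive periods is at least $D_i$.
\end{assumption}

Nothing is required of the demand for perishable products, and products need not be demanded simultaneously. For durable products, some condition of this kind is necessary \cite[Section 5]{HGGB}.

OptiMix simulates every policy on the completed demand. In the simulation of $\pi$, let $q^\pi_t$ and $C^\pi_t$ be the order and the net cost of period $t$. Let $x^\pi_{u,t+1}$ be what remains, after period $t$, of the batch ordered in period $u$.

\begin{algorithm}[ht]
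\caption{OptiMix}\label{alg}
\DontPrintSemicolon
\textbf{Parameters:} finite class $\Pi$, learning rate $\eta>0$, shrinking factor $\lambda\in(0,1]$\;
\For{$t=1,\dots,T$}{
Observe $v_t$ and set the probabilities $w_t(\pi)\propto\exp(-\eta\sum_{u<t}C^\pi_u)$\;
Order $q_t=\lambda\sum_\pi w_t(\pi)q^\pi_t$\;
Observe $s_t$ and advance every simulation with the demand $\bar d_t$ of \eqref{eq:complete}\;
Keep $x_{t+1}=\min\{y_t-s_t,\ \lambda\sum_\pi\sum_{u\le t}w_u(\pi)x^\pi_{u,t+1}\}$\;
}
\end{algorithm}

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{ass:convex} and \ref{ass:stay} hold, and let $\Pi$ consist of $K\ge2$ monotone policies. Set $G=\max_{y\in\Y}\ip{c+h+\theta+p,y}$, $\eta=\sqrt{\ln K/(4G^2mT)}$ and $\lambda=e^{-2\eta G(m-1)}$. Then OptiMix respects all the constraints and, on every scenario,
\[
R_T\le4G\sqrt{mT\ln K}.
\]
With demand data and $\bar d_t=d_t$, the same bound holds for any $K$ policies.
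\end{theorem}

The bound is deterministic. It therefore also holds when features and demands react to the manager's past, the policies being evaluated on the realized scenario. Its dependence on $m$, $T$ and $K$ is optimal.

\begin{proposition}\label{prop:lower}
Let $m\ge2$, $k\ge1$ and $T\ge2mk$. Take one durable product with $\Y=[0,D]$, $h=p=1$ and $c=\theta=0$. Let $\Omega$ be the set of all scenarios with binary features that satisfy Assumption \ref{ass:stay}. There is a class of $2^k$ order-up-to policies with $\Rd(\Pi)\ge D\sqrt{mkT}/64$.
\end{proposition}

Infinite classes are handled by discretization.

\begin{corollary}\label{cor}
Under Assumptions \ref{ass:convex} and \ref{ass:stay}, the following hold as $T\to\infty$.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item Let $\Pi$ be a class of regular monotone policies whose rules are uniformly Lipschitz in a parameter of $[0,1]^k$. Then $\Rs(\Pi)\le4G\sqrt{mkT\ln(T^2+1)}+O(1)$.
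\item Take one product with lifetime $m\ge2$ and $h=0$. Let $\Pi$ be the class of all regular policies whose rule depends only on the stock. Then $\Rs(\Pi)=O(T^{m/(m+1)})$.
\end{enumerate}
\end{corollary}

Claim i) needs no convexity in the parameter. It applies, for instance, to targets computed by a neural network with bounded weights and inputs.

\section{Indivisible goods and non-convex losses}\label{sec:nonconvex}

Averaging orders is impossible for indivisible goods. Convexity also fails if customers take the freshest unit (LIFO) rather than the oldest (FIFO). For example, take lifetime $2$ and demands repeating $1,0,1,4$. Under LIFO, the constant level $S\in[0,4]$ wastes $\min\{S,2[S-1]^+\}$ units per cycle, which is not convex in $S$.

We now consider one product and a set $\mathcal S\subset[0,D]$ of $K$ levels. The manager picks a target $S_t\in\mathcal S$, orders up to $y_t=\max\{S_t,x_t\}$, and throws away only expired units. If levels and demands are integers, so are all orders. Demands and arbitrary losses $\ell_t:[0,D]\to[0,G_0]$ are fixed in advance. The manager observes the sales and the values of $\ell_t$ on $[0,y_t]$. These values are available whenever the loss is a known function of the level and of the sales, like the newsvendor loss up to an additive term.

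\begin{assumption}[Non-convex problem]\label{ass:nonconvex}
One of the following holds.
\begin{enumerate}[label=\roman*),leftmargin=*]
\item The product has lifetime $m$. Each demand has a FIFO part and a LIFO part, both observed unless the product sells out. Period $t$ costs $\ell_t(y_t)+cq_t+\theta o_t$, and $G=G_0+(c+\theta)D$.
\item The product is durable and satisfies Assumption \ref{ass:stay}. Period $t$ costs $\ell_t(y_t)+\psi(q_t)$, for a known ordering cost $\psi$ with values in $[0,G-G_0]$, such as a fixed cost.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:nonconvex}
Let Assumption \ref{ass:nonconvex} hold, with $T,K\ge2$. There is a randomized algorithm whose regret against the best constant level of $\mathcal S$ satisfies
\[
\E[R_T]\le210\,G\,(\log_2T)^2\sqrt{(m+1)T\ln K}.
\]
\end{theorem}

The proof rests on the \emph{steering} principle of Cesa-Bianchi, Cesari, Colomboni, Esposito, Fusco and Koren \cite{steer}: moving towards the recently better of two actions pays for the variance of the loss estimates. They obtain a comparable rate for tournament feedback graphs with switching costs, when the losses of each round are observed exactly. That feedback is unavailable here, because the day on which a benchmark's stock expires can depend on a remote, unobserved demand. Appendix \ref{app:steer} gives a construction that only needs the total cost of an interval, up to a bounded adversarial error.

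\section{Monotonicity cannot be dropped}\label{sec:needed}

A \emph{reorder-point} policy orders a fixed quantity whenever its stock is below a threshold. Its rule jumps, so it is not regular. Such a policy can retain in its stock an information that the manager missed once, and profit from it indefinitely.

\begin{proposition}\label{prop:linear}
Take one durable product with $\Y=[0,2]$, $h=p=1$ and $c=0$. Let $\Omega$ be the set of all demand sequences that satisfy Assumption \ref{ass:stay} with $m=7$. Let $\Pi$ consist of the constant level $1/2$ and of the policy that orders one unit whenever its stock is strictly below $1/32$. Then, for even $T\ge40$,
\[
\Rd(\Pi)=O(\sqrt T),\qquad \Rs(\Pi)\ge\lfloor T/40\rfloor/16.
\]
\end{proposition}

The linear lower bounds of \cite{HGGB} come from vanishing demand and hold with full observation. Here the stock turns over quickly, and censoring is the only obstacle.

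\section{Conclusion}

For divisible goods and monotone policies, censoring has no effect on the minimax regret. This gives optimal rates under arbitrary demand against feature-based policies, with outdating costs and a shared capacity. For one product and constant levels, convexity can be removed at the price of logarithmic factors.

Several questions remain. Proposition \ref{prop:monotone} does not cover perishable goods with both a holding cost and varying targets. We have not treated lead times, or features in non-convex problems. Finally, OptiMix simulates every policy, so the algorithm behind Corollary \ref{cor}.i) takes time exponential in $k$.

\appendix

\section{Analysis of OptiMix}

We first relax the sales equation, which is the only non-convex constraint of the protocol. We then show that any causal solution of the relaxed problem can be followed with sales data.

\subsection{Plans and planners}

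\begin{definition}
A \emph{plan} for $\omega$ is a nonnegative sequence $(q'_t,y'_t,s'_t,o'_t,x'_{t+1})_{t\le T}$ that satisfies \eqref{eq:life} and, with $x'_1=0$,
\[
y'_t=x'_t+q'_t\in\Y,\qquad s'_t\preceq d_t,\qquad x'_{t+1}=y'_t-s'_t-o'_t.
\]
Its net cost $C'$ is given by the same formula as $C$. A \emph{planner} assigns a plan to each $\omega\in\Omega$, in such a way that $q'_t$ depends only on $(v_{\le t},d_{<t})$ and $x'_{t+1}$ only on $(v_{\le t},d_{\le t})$.
\end{definition}

\begin{lemma}\label{lem:follow}
Let Assumption \ref{ass:convex} hold. Feed a planner with the completed demands \eqref{eq:complete}, order $q_t=q'_t$, and keep $x_{t+1}=\min\{y_t-s_t,x'_{t+1}\}$. This algorithm uses only sales data and respects all the constraints. The completed scenario $\bar\omega$ lies in $\Omega$, has $\bar d_t\succeq d_t$ for all $t$, and satisfies
\[
C(\omega)\le C'(\bar\omega).
\]
With demand data, the same holds with $\bar\omega=\omega$.
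\end{lemma}

\begin{proof}
If $s_{t,i}<y_{t,i}$ then $\bar d_{t,i}=d_{t,i}$, and otherwise $\bar d_{t,i}=D_i\ge d_{t,i}$. Replacing the first $t$ demands by their completions thus gives a scenario of $\Omega$, for every $t$. The planner's outputs are therefore well defined, and by causality they are those of its plan for $\bar\omega$.

By construction $x_t\preceq x'_t$. Hence $y_t\preceq y'_t$ and $y_t\in\Y$. In particular $y_{t,i}\le D_i$, so $s_t=\min\{y_t,\bar d_t\}$. Since $s'_t\preceq\bar d_t$ and $s'_t\preceq y'_t$,
\[
y_t-s_t=[y_t-\bar d_t]^+\preceq y'_t-s'_t,\qquad o_t=[y_t-s_t-x'_{t+1}]^+\preceq o'_t.
\]
Together with $x_{t+1}\preceq x'_{t+1}$, this gives \eqref{eq:life}. Finally,
\[
\sum_ts_t=\sum_t(q_t-o_t)-x_{T+1}\succeq\sum_t(q'_t-o'_t)-x'_{T+1}=\sum_ts'_t.
\]
So the algorithm buys as much as the plan, holds and wastes no more, and sells no less. The same argument applies with $\bar d_t=d_t$.
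\end{proof}

\subsection{Proof of Theorem \ref{thm:equal}}

For a fixed scenario, plans form a compact convex set on which $C'$ is linear. Every trajectory of the given algorithm is a plan. Its mean trajectory is thus a plan, of net cost $\E[C]\le V$. The law of $q_t$ depends only on $(v_{\le t},d_{<t})$, and that of $x_{t+1}$ only on $(v_{\le t},d_{\le t})$. The mean trajectories therefore form a planner. Lemma \ref{lem:follow} turns it into a deterministic algorithm with sales data, for which
\[
C(\omega)\le C'(\bar\omega)\le V(\bar\omega)\le V(\omega).
\]
For monotone policies, take $V=\inf_{\pi}C^\pi+R$ with any $R>\Rd(\Pi)$. This gives $\Rs(\Pi)\le\Rd(\Pi)$. The reverse inequality holds because sales can be computed from demands.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

We build a planner by following each batch until it leaves the shelf, in the spirit of the cost accounting of \cite{LPRS}. Fix a scenario of $\Omega$, run every policy on it, and define $w_t$ as in Algorithm \ref{alg}. For $a\in\{q,y,s,o\}$, let $a^\pi_{u,t}$ be the part of $a^\pi_t$ that belongs to the batch ordered in period $u\le t$. In particular $q^\pi_{u,t}=0$ for $u<t$.

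These quantities vanish for $u\le t-m$. This is clear for perishable products. Suppose that part of a durable batch $u$ remained after period $u+m-1$. All demands of periods $u,\dots,u+m-1$ would then have been served from the stock present in period $u$, without exhausting it. Their sum would be less than $D_i$, against Assumption \ref{ass:stay}.

Let $C^\pi_{u,t}$ be the contribution of batch $u$ to $C^\pi_t$. Then
\begin{equation}\label{eq:batch}
\sum_u|C^\pi_{u,t}|\le\ip{c+h+\theta+p,y^\pi_t}\le G.
\end{equation}
Hence $w_{t+1}(\pi)/w_t(\pi)\in[e^{-2\eta G},e^{2\eta G}]$, which gives
\begin{equation}\label{eq:ratio}
\lambda^2w_t(\pi)\le\lambda w_u(\pi)\le w_t(\pi)\qquad\text{for }t-m<u\le t.
\end{equation}
Define
\[
a'_t=\sum_\pi\sum_{u\le t}\lambda w_u(\pi)a^\pi_{u,t}\quad(a\in\{q,y,s,o\}),\qquad x'_{t+1}=\sum_\pi\sum_{u\le t}\lambda w_u(\pi)x^\pi_{u,t+1}.
\]
Each batch keeps its coefficient throughout its life, so the balance equations hold. By \eqref{eq:ratio},
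\[
y'_t\preceq\sum_\pi w_t(\pi)y^\pi_t\in\Y,\qquad s'_t\preceq\sum_\pi w_t(\pi)s^\pi_t\preceq d_t.
\]
For a durable product, $o'_{t,i}=0$. For a perishable product, $x^\pi_{u,t+1,i}$ is at most $q^\pi_{u,i}$ and vanishes for $u<t-m_i+2$. This gives \eqref{eq:life}. The construction is causal, so it is a planner, and OptiMix is the algorithm that Lemma \ref{lem:follow} derives from it.

By \eqref{eq:batch} and \eqref{eq:ratio}, $C'_t\le\sum_\pi w_t(\pi)C^\pi_t+(1-\lambda^2)G$, where $1-\lambda^2\le4\eta G(m-1)$. Exponential weights with losses in $[-G,G]$ have regret at most $\ln K/\eta+\eta G^2T/2$ \cite[Theorem 2.2]{CBL}. Therefore, on every scenario,
\[
C'\le\min_\pi C^\pi+\frac{\ln K}{\eta}+4\eta G^2mT=\min_\pi C^\pi+4G\sqrt{mT\ln K}.
\]
Apply this to $\bar\omega$ and use Lemma \ref{lem:follow}. With sales data, monotonicity gives $C^\pi(\bar\omega)\le C^\pi(\omega)$. With demand data, $\bar\omega=\omega$.\qed

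\section{Analysis of the non-convex problem}\label{app:steer}

Here and in Appendix \ref{app:post} we use a classical fact \cite{CT}. A nondecreasing map that commutes with adding a constant to all coordinates is nonexpansive for $\|\cdot\|_\infty$. To see this, apply the map to $z\preceq z'+\|z-z'\|_\infty\mathbf 1$.

\subsection{The cost of an interval}

Let $H=m+1$. Under Assumption \ref{ass:nonconvex}, each period costs between $0$ and $G$.

\begin{lemma}\label{lem:memory}
Two copies of the system that use the same target $S$ throughout an interval, from any two stocks of size at most $D$, have total costs that differ by at most $HG$.
\end{lemma}

\begin{proof}
Once the level equals $S$ it stays there, and nothing is ordered before. For a durable product, both levels thus equal $S$ from period $m+1$ of the interval. The costs coincide from period $m+2$.

For a perishable product, both levels equal $S$ from period $m$. The losses therefore differ by at most $(m-1)G_0$ in total, and the sales by at most $(m-1)D$. Let $z_0$ be the waste since the start of the interval. For $1\le k\le m$, let $z_k-z_0$ be the stock with at most $k$ periods left. A period composes the maps
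\begin{align*}
\text{ordering: }&z_m\leftarrow\max\{z_m,z_0+S\},&
\text{FIFO demand }d\text{: }&z_k\leftarrow\max\{z_0,z_k-d\},\\
\text{LIFO demand }d\text{: }&z_k\leftarrow\min\{z_k,\max\{z_0,z_m-d\}\},&
\text{ageing: }&z_k\leftarrow z_{\min\{k+1,m\}}.
\end{align*}
Each is nonexpansive, so the two vectors $z$ stay within distance $D$. The total wastes differ by at most $D$. Purchases equal sales plus the increase of $z_m$, so they differ by at most $(m+1)D$. Adding the three costs proves the claim.
\end{proof}

Number the levels $1,\dots,K$ in increasing order. Group periods into \emph{slots} of length $H$, and measure costs in units of $HG$. For an interval $J$ of slots, let $L_j(J)\in[0,|J|]$ be the cost during $J$ of the constant level $j$, run from period $1$. It is additive in $J$ and does not depend on the algorithm. Lemma \ref{lem:memory} has two consequences, valid after any history.
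\begin{enumerate}[label=(\alph*)]
\item Using target $j$ throughout $J$ costs at most $L_j(J)+1$.
\item Doing so reveals $L_i(J)$ up to an error of $1$, for every $i\le j$.
\end{enumerate}
For (b), simulate level $i$ on $J$ from an empty shelf. The real level is at least as high, so the losses are known. In each period, either the demand is observed or both systems sell out.

\subsection{Design of the algorithm}

Split time into \emph{epochs} of $B=2^N$ slots, with $N\ge1$. Set
\[
\alpha=\frac1{4N},\qquad\beta=\frac1{4N^2},\qquad\eta=\frac1{256N^3B}.
\]
The algorithm keeps a probability vector $w$ on the levels, initially uniform. An epoch $E$ proceeds as follows. All its subintervals below are dyadic.

\paragraph{Pivots.} Let $U_0=\{1,\dots,K\}$ and $u_g=w(U_g)$. For $g=0,1,\dots$, stop and set $\kappa=g$ if $g=N$ or $u_g<1/B$. Otherwise draw $r_g$ from $w$ conditioned on $U_g$, and set $U_{g+1}=\{j:j>r_g\}$ and $A_g=U_g\setminus U_{g+1}$. Let $b_g$ be the power of two in $(Bu_g/2,Bu_g]$.

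Write $X_j(J)=L_j(J)-L_{r_0}(J)$. By (b), using a target at least $\max\{j,r_0\}$ on $J$ gives an estimate $\tilde X_j(J)$ within $2$ of $X_j(J)$. We clip it to $[-|J|,|J|]$.

\paragraph{Test.} Select at most one of the following tests, where $g<\kappa$. Their probabilities sum to at most $N\alpha+N^2\beta=1/2$.
\begin{itemize}[leftmargin=*]
\item \emph{Survey $g$}, with probability $\alpha$. Draw a uniform interval $J$ of length $b_g$ and use $r_g$ on it.
\item \emph{Duel $(g,j,b)$}, for $j\in A_g$ and $b\in\{2,4,\dots,b_g\}$, with probability $\beta w_j/u_g$. Draw a uniform interval $I$ of length $b$, with halves $I^-$ and $I^+$, and toss a fair coin. On heads, use $\max\{j,r_0\}$ on $I^-$ and set $\xi=\tilde X_j(I^-)$. On tails, use $\min\{j,r_0\}$ and set $\xi=0$. On $I^+$, use $j$ with probability $1/2-\xi/b$, and $r_0$ otherwise.
\end{itemize}

\paragraph{Default level.} With $\delta_j$ the unit mass at $j$, define
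\[
\nu=\sum_{g<\kappa}\frac{\alpha b_g}{B}\delta_{r_g}+\sum_{g,j,b}\frac{\beta w_j}{u_g}\frac bB\,\frac{\delta_j+\delta_{r_0}}2,\qquad
\bar w=w+2\alpha\sum_{g<\kappa}\big(u_g\delta_{r_g}-w\mathbf 1_{U_g}\big).
\]
The mass $|\nu|\le1/2$ is the probability that a given slot belongs to the test, and $\bar w$ has mass one. Since $\sum_bb\le2Bu_g$, $u_0=1$ and $\beta\le\alpha\le1/4$,
\[
\nu\le\alpha\sum_gu_g\delta_{r_g}+\beta w+\beta\delta_{r_0}\le\frac w2+2\alpha\sum_gu_g\delta_{r_g}\le\bar w.
\]
Draw one level from $(\bar w-\nu)/(1-|\nu|)$, independently of the test, and use it on the rest of the epoch.

\paragraph{Update.} For $j\in A_g$, set $\hat X_j=\frac{B}{\alpha b_g}(\tilde X_j(J)-2)$ if survey $g$ was selected, and $\hat X_j=0$ otherwise. For $j\in U_\kappa$, set $\hat X_j=-B$. Multiply each $w_j$ by $e^{-\eta\hat X_j}$ and normalize.

\subsection{Proof of Theorem \ref{thm:nonconvex}}

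\begin{lemma}\label{lem:epoch}
Let $Z$ be the cost of epoch $E$. Conditionally on the earlier epochs, for every level $i$,
\[
\E[Z]-L_i(E)\le\E\big[\ip{w,\hat X}-\hat X_i-\eta\ip{w,\hat X^2}\big]+18N.
\]
\end{lemma}

\begin{proof}
\emph{Pivots.} Given the earlier pivots and $g<\kappa$, the measure $u_g\delta_{r_g}$ has mean $w\mathbf 1_{U_g}$. Hence $\E[\bar w]=w$. Under the same conditioning, $u_{g+1}$ has mean at most $u_g/2$, because one of two independent draws exceeds the other with probability at most $1/2$. So $\E[u_N\mathbf 1_{\{\kappa=N\}}]\le1/B$. As $u_\kappa<1/B$ when $\kappa<N$, we get $\E[u_\kappa]\le2/B$.

Let $\E'$ denote expectation given the pivots. For $j\in A_g$, let $W_j=\sum_{|J|=b_g}X_j(J)^2$, and let $W=\sum_g\sum_{j\in A_g}w_jW_j/u_g$. Note that $\sum_g\sum_{j\in A_g}w_j/u_g\le N$.

\emph{Cost.} The epoch splits into at most four intervals with a constant target. If $\xi$ were always zero, the target of each slot would have law $\bar w$. By (a), $\E'[Z]\le4+\ip{\bar w,L(E)}-\Gamma$, where
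\[
\Gamma=\sum_{g,j,b}\frac{\beta w_j}{u_gB}\sum_{|I|=b}\E'[\xi\mid g,j,I]\,X_j(I^+).
\]
The estimation error is at most $2$ and $|X_j(I^+)|\le b/2$. Each inner term is thus at least $\frac12(X_j(I^-)X_j(I^+)-b)$. Summing the identity $2X_j(I^-)X_j(I^+)=X_j(I)^2-X_j(I^-)^2-X_j(I^+)^2$ over scales gives
\[
2\sum_b\sum_{|I|=b}X_j(I^-)X_j(I^+)=W_j-\sum_{|J|=1}X_j(J)^2\ge W_j-B.
\]
Moreover $\sum_b\sum_{|I|=b}b\le NB$. Hence $\Gamma\ge\frac\beta{4B}(W-3N^2B)$, and
\begin{equation}\label{eq:cost}
\E[Z]\le\ip{w,L(E)}+4+\frac3{16}-\frac{\E[W]}{16N^2B}.
\end{equation}

\emph{Bias.} For $j\in A_g$, we have $\tilde X_j(J)-2\in[X_j(J)-4,X_j(J)]$, and each of the $B/b_g$ intervals is surveyed with probability $\alpha b_g/B$. So $0\le X_j(E)-\E'[\hat X_j]\le4B/b_g\le8/u_g$. For $j\in U_\kappa$, this difference lies in $[0,2B]$. Since $X(E)$ and $L(E)$ differ by a constant vector,
\begin{equation}\label{eq:bias}
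\ip{w,L(E)}-L_i(E)\le\E\big[\ip{w,\hat X}-\hat X_i\big]+8N+4.
\end{equation}

\emph{Second moment.} For $j\in A_g$,
\[
\E'[\hat X_j^2]\le\frac B{\alpha b_g}\sum_{|J|=b_g}\big(2X_j(J)^2+32\big)\le\frac{8N}{u_g}(2W_j+32B).
\]
Thus $\E'\ip{w,\hat X^2}\le16NW+256N^2B+B^2u_\kappa$, and
\begin{equation}\label{eq:var}
\eta\,\E\ip{w,\hat X^2}\le\frac{\E[W]}{16N^2B}+1+\frac1{128}.
\end{equation}
Add \eqref{eq:cost}, \eqref{eq:bias} and \eqref{eq:var}. The terms in $W$ cancel, and the remaining ones sum to at most $8N+10\le18N$.
\end{proof}

We have $|\hat X_j|\le12NB\le1/\eta$. The standard analysis of exponential weights, based on $e^{-x}\le1-x+x^2$ for $|x|\le1$, shows that the brackets of Lemma \ref{lem:epoch} sum over the epochs to at most $\ln K/\eta$. The periods after the last full epoch cost at most $BHG$, whatever the target. In the original units,
\[
\E[R_T]\le G\big(256N^3BH\ln K+18NT/B+BH\big).
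\]
Let $\Lambda=\log_2T$ and $B_0=\sqrt{T/(H\ln K)}/(4\Lambda)$. If $B_0<2$, any algorithm has $R_T\le GT\le8G\Lambda\sqrt{HT\ln K}$. Otherwise take $B\in(B_0/2,B_0]$, so that $1\le N\le\Lambda$. The three terms in parentheses are then at most $64$, $144$ and $1$ times $\Lambda^2\sqrt{HT\ln K}$.\qed

\section{Postponed proofs}\label{app:post}

\subsection{Proof of Proposition \ref{prop:monotone}}

Products evolve separately under a regular policy, so we treat one. Let $Q$ be its total order and $O$ its total waste. Total sales equal $Q-O-x_{T+1}$, hence
\begin{equation}\label{eq:net}
C=-(p-c)Q+\theta O+p(O+x_{T+1})+h\sum_t[y_t-d_t]^+.
\end{equation}

For a durable product, regularity says that $x+\phi_t(x)$ is nondecreasing and $\phi_t$ is nonincreasing. By induction, $x_{t+1}=[x_t+\phi_t(x_t)-d_t]^+$ is nonincreasing in the demands. So $Q=\sum_t\phi_t(x_t)$ is nondecreasing, and every term of \eqref{eq:net} is nonincreasing.

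For a perishable product, let $z_0$ be the waste so far and $z_k=z_0+e_1+\dots+e_k$. With $z_{l+1}=F_t(z_0,\dots,z_l)$, one period acts as
\begin{equation}\label{eq:z}
z_k\leftarrow\max\{z_0,\,z_{k+1}-d_t\},\qquad0\le k\le l.
\end{equation}
This map is nondecreasing in $z$ and nonincreasing in $d_t$. The final values $z_0=O$ and $z_l=O+x_{T+1}$ are therefore nonincreasing in the demands.

Now let $\hat z$ be $z$ with the sales so far added to every coordinate. As $F_t$ commutes with such shifts, $\hat z_{l+1}=F_t(\hat z_0,\dots,\hat z_l)$. Adding $s_t=\min\{d_t,z_{l+1}-z_0\}$ in \eqref{eq:z} gives
\begin{equation}\label{eq:zhat}
\hat z_k\leftarrow\max\{\hat z_{k+1},\,\min\{\hat z_0+d_t,\hat z_{l+1}\}\},\qquad0\le k\le l.
\end{equation}
This map is nondecreasing in both $\hat z$ and $d_t$. So the final value $\hat z_l=Q$ is nondecreasing in the demands. The first three terms of \eqref{eq:net} are thus nonincreasing. So is the last, if $h=0$ or if $y_t$ is a constant.\qed

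\subsection{Proof of Corollary \ref{cor}}

Consider two regular policies whose rules differ by at most $\varepsilon$. The maps \eqref{eq:z} and \eqref{eq:zhat} are nonexpansive, and so is $x\mapsto x+\phi_t(x)$ for a durable product. Changing the rule moves their outputs by at most $\varepsilon$. The states in period $t$ thus differ by at most $t\varepsilon$. Orders, levels, sales, leftovers and waste then differ by at most $2T\varepsilon$ in each period, and net costs by $O(T^2\varepsilon)$. For i), apply Theorem \ref{thm:rate} to a grid of mesh $T^{-2}$.

For ii), $h=0$ and \eqref{eq:net} is a combination of three final coordinates of $z$ and $\hat z$. The net costs therefore differ by $O(T\varepsilon)$. The rules are bounded and uniformly Lipschitz on a bounded subset of $\R^{m-1}$. So $\Pi$ contains an $\varepsilon$-net with $\ln K=O(\varepsilon^{1-m})$. Take $\varepsilon=T^{-1/(m+1)}$.\qed

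\subsection{Proof of Proposition \ref{prop:lower}}

Use $k$ segments of $\tau=\lfloor T/k\rfloor\ge2m$ periods. Fill each one with independent episodes, as long as at least $m$ of its periods remain. With probability $1-1/m$, an episode is a single period of demand $D$. Otherwise it is \emph{long}: it has $r=m-1$ periods without demand, then a period of demand $D$ that is flagged by the feature. All unused periods are flagged and have demand $D$. The shelf is empty after every episode, and Assumption \ref{ass:stay} holds.

Every policy has target $D$ in flagged periods. In the other periods it has target $0$ or $D$, with one choice per segment. We measure costs relative to the policy that always chooses $0$. Let $\zeta_j=r$ if episode $j$ is long, and $\zeta_j=-1$ otherwise. Then $\E\zeta_j=0$, $\E\zeta_j^2=r$ and $\E\zeta_j^4\le r^3$.

An algorithm that begins episode $j$ at level $y$ pays at least $y\zeta_j$, and $y$ is independent of $\zeta_j$. Its expected relative cost is thus nonnegative. On a segment with $N$ episodes, the best policy pays $-D[-M]^+$, where $M=\sum_{j\le N}\zeta_j$.

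The number $N\le\tau$ is a stopping time. Episodes have mean length below $2$ and cover at least $\tau/2$ periods, so $\E N\ge\tau/4$ by Wald's identity. Optional stopping gives
\[
\E M=0,\qquad\E M^2\ge r\tau/4,\qquad\E M^4\le\E\Big(\sum_{j\le\tau}\zeta_j\Big)^4\le3r^2\tau^2+r^3\tau\le4r^2\tau^2.
\]
By H\"older's inequality, $\E|M|\ge(\E M^2)^{3/2}(\E M^4)^{-1/2}\ge\sqrt{r\tau}/16$. Hence $\E[-M]^+\ge\sqrt{r\tau}/32$. Sum over the $k$ segments, and use $r\ge m/2$ and $\tau\ge T/(2k)$.\qed

\subsection{Proof of Proposition \ref{prop:linear}}

The upper bound is the last claim of Theorem \ref{thm:rate}. For the lower bound, we add $d_t$ back to the net cost, so that period $t$ costs $|y_t-d_t|$. Group periods into blocks of two. Every block below has total demand at least $3/4$, so all scenarios lie in $\Omega$. Let $N=\lfloor T/40\rfloor$, $M=T/2-N-1\ge18N$ and $\delta=1/64$. The reorder point is $2\delta$.

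First let every block have demands $(1/2,1/2)$. The constant level then costs nothing. If the algorithm has expected regret at least $N/16$, we are done. Otherwise there is a block $k\le N$ in whose first period its level exceeds $5/8$ with probability at most $1/2$.

Draw independent uniform signs $\sigma_j$. Set $a_j=\sigma_j\delta2^{-j-1}$, $\varepsilon_j=\sum_{i\ge j}a_i$ and $\chi=\delta/2+\varepsilon_1$. Almost surely $|\varepsilon_j|<\delta/2$, and $\varepsilon_j$ has the sign of $\sigma_j$. Modify the scenario as follows.
\begin{itemize}[leftmargin=*]
\item Block $k$ has demands $(3/4-\chi,\,1/4)$, and block $N+1$ has demands $(1/2,\,1/2-3\delta/2)$.
\item For $1\le j\le M$, block $N+1+j$ has demands $(1-\delta,\,\delta+a_j)$ if $\sigma_j=-1$, and $(\delta,\,1-\delta+a_j)$ if $\sigma_j=1$.
\end{itemize}

The reorder-point policy orders once in each of the first $N+1$ blocks, in the first period, and pays at most $1$ per block. It then holds $\chi+3\delta/2=2\delta+\varepsilon_1$. Suppose that it enters block $N+1+j$ with $2\delta+\varepsilon_j$. If $\sigma_j=-1$, it orders in the first period only, after which it holds $3\delta+\varepsilon_j$. If $\sigma_j=1$, it holds $\delta+\varepsilon_j$ after the first period, and orders in the second only. In both cases it loses no sale, pays at most $6\delta$, and ends with $2\delta+\varepsilon_{j+1}$.

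With probability at least $1/2$, independently of the signs, the algorithm begins block $k$ at a level of at most $5/8<3/4-\chi$. It then sells out and learns nothing about $\chi$. On this event, its level at the start of block $N+1+j$ is independent of $\sigma_j$. That period therefore costs it at least $1/2-\delta$ in expectation. All costs are nonnegative, so its regret, averaged over the signs, is at least
\[
M\Big(\frac14-\frac\delta2-6\delta\Big)-(N+1)\ge\frac M7-2N\ge\frac N2 .
\]
Some choice of the signs gives at least this expected regret.\qed

\end{document}
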